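# Non-singular 1/8 supersymmetric intersections of sigma-model lumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that hyper-Kähler sigma models with 4-dimensional target spaces have non-singular intersections of lump-membranes preserving exactly 1/8 supersymmetry. In the six-centre model proposed by Portugues and Townsend we find a solution with six membranes of unit charge, asymptotic to three totally orthogonal pairs of planes through one point. More generally, a multi-centre model has a localized 1/8 supersymmetric solution if and only if its centres are not collinear. The solutions are pull-backs, by the Hopf map, of new 1/4 supersymmetric configurations of non-parallel lump-strings. The interaction makes the sizes of these strings grow like a computable power of the logarithm of the distance.

## 1. Introduction

A lump of a hyper-Kähler (HK) sigma model is a holomorphic map from the plane to a 2-sphere in the target space. It is a string in (3+1) dimensions and a membrane in (4+1) dimensions, and it keeps half of the eight supersymmetries. Lumps that are holomorphic for different complex structures can share some supersymmetry if they are suitably oriented in space.

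Naganuma, Nitta and Sakai [1] found the BPS equation for such non-parallel lump-strings. They obtained solutions only for product target spaces, where the strings do not interact. Portugues and Townsend [2] found the 1/8 supersymmetric equation for lump-membranes and showed that it is the low-energy limit of the Cayley calibration equation. Their explicit solution is holomorphic and preserves 1/4 supersymmetry. They proposed that a six-centre model should have a 1/8 supersymmetric intersection of six membranes, but left its existence open. The analogous equations for gauge theories were later classified in [3].

In the mathematical literature the solutions are called Fueter, or triholomorphic, maps [4]. Their energy can concentrate only in codimension two [5,6], and there is evidence that such concentration is non-generic [7]. Non-holomorphic examples have been built from minimal spheres [8], but these are cones and hence singular. On compact domains there are rigidity theorems [9,10]. We know of no previous smooth solution on flat space describing interacting lumps with different complex structures.

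Here we construct such solutions. We first prove the existence of lump-strings along prescribed skew lines in $\mathbb R^3$. We then show that the Hopf map turns each string into a pair of membranes in $\mathbb R^4$, and that the result preserves exactly one supersymmetry. This works for every multi-centre model with non-collinear centres, and it gives six membranes in the six-centre model. For collinear centres we prove that no localized 1/8 supersymmetric solution exists. Our six planes meet pairwise in a point, so they are not the six coordinate planes envisaged in [2]. That particular arrangement remains open.

Several ideas are borrowed. The use of the Hopf map is analogous to Kronheimer's relation between monopoles and circle-invariant instantons [11]. Gluing a family of solitons along a submanifold is familiar from gauge theory [12]. The logarithmically divergent inertia of the size of a lump goes back to Ward [13], and a logarithmic equation for this size also governs the gluing construction of [14] for harmonic map flow.

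## 2. HK sigma models and their BPS equations

Let $M$ be an HK 4-manifold. A choice of unit vector identifies a tangent space with the quaternions $\mathbb H$, with the three complex structures acting as left multiplication by $e_1,e_2,e_3$. The Levi-Civita connection then acts from the right, $\nabla h=dh+hA$.

Put $e_0=1$ and write points of $\mathbb R^4$ as $q=q^ae_a$. With $q^0=-x^4$, the BPS equation of [2] for a static field $u$ is
$$\sum_{a=0}^3e_a\partial_au=0 .\tag{2.1}$$
For fields that depend only on $y\in\mathbb R^3={\rm Im}\,\mathbb H$ it becomes the equation of [1],
$$F(u)\equiv\sum_{j=1}^3e_j\partial_ju=0 .\tag{2.2}$$
We write $D=\sum e_j\partial_j$ for the flat operator on $\mathbb H$-valued functions.

Suppose that $u=\exp_vh$, with $h$ small and $v$ in a compact set. Let $\mathcal F(v,h)$ be the parallel transport of $F(u)$ back to $v$. It is linear in the first derivatives of $v$ and $h$, and the Jacobi equation gives
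$$\mathcal F(v,h)=F(v)+D_vh+O\big(|h|^2(|\partial v|+|\partial h|)\big),\qquad D_vh=Dh+\sum_je_jhA(\partial_jv).\tag{2.3}$$

Our examples are the multi-centre metrics [15]
$$ds^2=U\,d{\bf X}\cdot d{\bf X}+U^{-1}(d\varphi+{\bf A}\cdot d{\bf X})^2,\qquad U=U_0+\tfrac12\sum_k|{\bf X}-{\bf X}_k|^{-1},$$
with $U_0\ge0$. A segment that joins two centres and contains no other centre is the projection of a 2-sphere. This sphere is holomorphic for the complex structure pointing along the segment, and its area is $2\pi$ times the length. The six-centre model of [2] has centres $\pm e_1,\pm e_2,\pm e_3$.

## 3. Lumps and their zero modes

Let $S\subset M$ be an embedded sphere through a point $p$, holomorphic for the complex structure given by a unit imaginary quaternion $n$. Identify $\mathbb C$ with $\mathbb R+\mathbb Rn$, choose a unit imaginary $m\perp n$, and write
$$y=o+xn+m\zeta,\qquad D=n\partial_x+2m\partial_{\bar\zeta}.$$
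The bundle $TM|_S$ has rank four, so it has a unit section with any prescribed value at $p$. We use one to identify its fibres with $\mathbb H$.

Let $\iota:\mathbb C\cup\{\infty\}\to S$ be a holomorphic parametrization with $\iota(0)=p$ and $d\iota=dZ\,E(Z)$, normalized so that $\tau=E(0)$ is a unit vector. For any function $Z(y)$,
$$F(\iota(Z))=(DZ)\,E(Z).\tag{3.1}$$
Thus $Z=\lambda/(\zeta-w)$ is a lump-string of unit charge, with tension ${\rm Area}(S)$. Let $P$ be the projection onto the normal plane of $S$ at $p$. We shall also label the size and phase $\lambda$ by the vector $s\in P\mathbb H$ with $ms=\lambda\tau$.

We need small lumps. Let $t$ be large and $\mu=e^{-t}$. Let $|\lambda|$ and a reference size $\Lambda$ be comparable to $\mu$, and let $|w|\lesssim\mu t$. Define
$$\varrho^2=|\zeta-w|^2+\Lambda^2,\qquad W=\Lambda/\varrho^2,\qquad \|k\|_S=\|\partial k\|_{L^2(\mathbb C)}+\|Wk\|_{L^2(\mathbb C)} .$$
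Since $W^2d^2\zeta$ is a round area form, $\|\cdot\|_S$ is the $H^1$ norm on the sphere. Comparing the means of $k$ on circles of radii $\mu$ and $1$, and using Poincaré's inequality, gives
$$\|k\|_{L^2(|\zeta|\le C)}\lesssim\sqrt t\,\|k\|_S .\tag{3.2}$$

The linearization of (2.2) at the lump is $D_0=n\partial_x+\mathcal D$, where $\mathcal D=2m\nabla_{\bar\zeta}$ is $2m$ times the Cauchy–Riemann operator of $TM|_S$. Its connection term is $O(W)$. By adjunction, $TM|_S$ is an extension of $\mathcal O(-2)$ by $\mathcal O(2)$. Hence on the sphere $\mathcal D$ has a cokernel of complex dimension one, and a kernel spanned by
$$\Psi_0=E(Z),\qquad\Psi_1=\frac{E(Z)}{\zeta-w},\qquad\Psi_2=\frac{\lambda E(Z)}{(\zeta-w)^2}.$$
The operator $\mathcal D$ is formally symmetric on $\mathbb C$, and $\Psi_2=O(|\zeta|^{-2})$. Its range is therefore the $L^2(\mathbb C)$-orthogonal complement of $\mathbb C\Psi_2$. By scaling, the elliptic estimates in the norm $\|\cdot\|_S$ are uniform in $\mu$.

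Scaling and expansion at infinity also give
$$|\Psi_0-\tau|\lesssim\mu/\varrho,\qquad\big|\Psi_1-\overline{(\zeta-w)}\,\tau/\varrho^2\big|+|\Psi_2|\lesssim W .\tag{3.3}$$
For the same reason, a change of $\lambda$ and $w$ by $a\mu$, with $a$ small, changes $\Psi_1$, $\Psi_2$ and the connection term by $O(aW)$.

Finally, we need to place the lump in a constant background $\beta\in\mathbb H$. Define complex numbers $\beta^\parallel,\beta^\perp$ by $\beta=\beta^\parallel\tau+P\beta$ and $mP\beta=\beta^\perp\tau$. Set
$$G[\beta]=\beta^\parallel\Psi_0+t^{-1}\log(\varrho/\Lambda)\,P\beta .$$
We have $2m\partial_{\bar\zeta}\log\varrho=\overline{(\zeta-w)}\,m/\varrho^2$. So (3.3) gives, for bounded $\zeta$,
$$\begin{aligned}\mathcal DG[\beta]&=t^{-1}\beta^\perp\Psi_1+O\big(t^{-1}|\beta|\,W\log(2\varrho/\Lambda)\big),\\ |G[\beta]-\beta|&\lesssim|\beta|\big(\mu/\varrho+(1+|\log\varrho|)/t\big).\end{aligned}\tag{3.4}$$
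A background normal to $S$ is thus a source for the size mode $\Psi_1$.

## 4. Non-parallel lump-strings

Let $S_1,\dots,S_N$, with $N\ge2$, be embedded spheres through a common point $p$. Let $S_i$ be holomorphic for $n_i$, with no two of the $n_i$ parallel. Choose any pairwise disjoint lines $\ell_i=o_i+\mathbb Rn_i$. On $\bigoplus_iP_i\mathbb H$ define a symmetric matrix $B$ by
$$B_{ii}=0,\qquad B_{ij}=\frac{P_i(1+c_{ij}n_in_j)P_j}{1-c_{ij}^2},\qquad c_{ij}=n_i\cdot n_j .\tag{4.1}$$
Let $\kappa$ be its largest eigenvalue. Since $B$ is traceless, $\kappa\ge0$. We assume:

$(*)$ *$B$ has a $\kappa$-eigenvector $\sigma$ with every $\sigma_i\neq0$, and no eigenvalue below $-1-\kappa$.*

For small $\varepsilon>0$ put $t_0=\log(1/\varepsilon)$. Define $t$, $\Lambda$ and $\mu$ as functions of $r\ge1$ by
$$r=\Lambda e^t,\qquad\Lambda=\varepsilon\,(t/t_0)^\kappa,\qquad\mu=\Lambda/r=e^{-t}.\tag{4.2}$$
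Then $t\ge t_0$ and $r\,dt/dr=t/(t+\kappa)$, and $\Lambda$ grows like $(\log r)^\kappa$. Along a line we evaluate these functions at $r=\langle x\rangle\equiv\sqrt{1+x^2}$.

**Theorem 1.** *If $(*)$ holds then, for every sufficiently small $\varepsilon$, equation (2.2) has a smooth solution $u:\mathbb R^3\to M$ with relatively compact image and the following properties.*

1. *There are curves $\zeta=w_i(x)$, with $|w_i|\lesssim\Lambda t$, such that the magnified maps
$$(x',\zeta')\mapsto u\big(o_i+(x+\Lambda x')n_i+m_i(w_i(x)+\Lambda\zeta')\big)$$
converge smoothly on compact sets, as $x\to\pm\infty$, to lumps $\iota_i(\lambda_i^\pm/\zeta')$ with $\lambda_i^\pm\ne0$.*
2. *As $R\to\infty$, the energy density of $y\mapsto u(Ry)$ converges weakly to $\sum_i{\rm Area}(S_i)\,\delta_{\mathbb Rn_i}$.*
3. *$\int_{R\le|y|\le2R}{\rm dist}(u,p)^2\lesssim R\Lambda^2t$.*

The proof occupies the next three sections. We first verify $(*)$ in the cases of interest.

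**Two strings.** For $N=2$ the condition always holds. Split $P_1P_2$ into parts $L_+$ and $L_-$ that intertwine $n_2$ with $n_1$ and $-n_1$ respectively. Then
$$B_{12}=\frac{L_+}{1+c_{12}}+\frac{L_-}{1-c_{12}} .$$
This vanishes only if $P_1P_2=0$, in which case one plane is invariant under both $n_1$ and $n_2$, so $n_1=\pm n_2$. Hence $\kappa>0$. The spectrum of $B$ is symmetric about zero, and both components of a $\kappa$-eigenvector are non-zero.

In a multi-centre model with non-collinear centres, join one centre to its nearest neighbours along two non-parallel directions. This gives two spheres to which the theorem applies.

**Crossing segments.** Suppose that $p$ lies over an interior point of $N$ segments. Identify the unit vector along the circle fibre with $1\in\mathbb H$. Then $P_i\mathbb H$ consists of the imaginary quaternions orthogonal to $n_i$. For $s\in P_j\mathbb H$, formula (4.1) becomes
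$$B_{ij}s=P_i\Big[s+\frac{c_{ij}(n_i\cdot s)}{1-c_{ij}^2}\,n_j\Big].$$
This fixes $n_i\times n_j$ and annihilates $n_i-c_{ij}n_j$. So $B_{ij}$ is the projection onto $n_i\times n_j$.

In the six-centre model take $n_i=e_i$ and $p$ over ${\bf X}=0$. The eigenvalues of $B$ are $\pm1$, and $(*)$ holds with $\kappa=1$ and $\sigma_i=P_i(e_1+e_2+e_3)$.

For $N$ coplanar segments, such as the long diagonals of a regular $2N$-gon, the eigenvalues are $N-1$, $0$ and $-1$. Then $(*)$ holds with $\kappa=N-1$ and every $\sigma_i$ equal to the normal to the plane. Any number of strings can therefore occur.

## 5. The far field

Let $\chi_i$ be a cut-off function of $|\zeta|/\langle x\rangle$, equal to 1 near $\ell_i$. Choose the supports to be narrow tubes whose doubles are pairwise disjoint. We drop the index $i$ when working in one tube.

We make estimates on the dyadic shells $R\le\langle|y|\rangle\le2R$, in *local units* in which all lengths are divided by $R$. In these units the lumps have size comparable to $\mu$, as in section 3. Both $t$ and $\mu$ change by bounded factors between neighbouring shells. We use the norm
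$$\|g\|=\|g\|_{L^2}+\mu^{3/4}\|g\|_{L^4},$$
and the abbreviation
$$[h]=\|h\|+\|\partial h\|+\|Wh\| ,$$
where the last term is taken over the tubes. The Gagliardo–Nirenberg inequalities give
$$\|g\|\lesssim\|g\|_{L^2}+\mu\|\partial g\|_{L^2},\qquad\sup|h|\lesssim\mu^{-1/2}[h].\tag{5.1}$$

The construction involves constants $C_1,C_2,K$ (large) and $\theta$ (small), which will be chosen in that order, before $\varepsilon$. The symbols $C$, $O$ and $\lesssim$ involve only the geometrical data, whereas $C'$ may depend on these four constants. The symbol $o(1)$ denotes a quantity that tends to zero with $\varepsilon$, uniformly over all shells.

The unknowns are functions $s_i:\mathbb R\to P_i\mathbb H$, $w_i:\mathbb R\to\mathbb C$ and $g:\mathbb R^3\to\mathbb H$. They range over the convex set $\mathcal K$ defined by
$$\begin{gathered}|s_i-\Lambda\sigma_i|\le\tfrac12\Lambda|\sigma_i|,\qquad|s_i'|+\langle x\rangle|s_i''|\le C_1\mu/t,\\ w_i(0)=0,\qquad|w_i'|\le\mu t^{-3/4},\qquad\|g\|\le C_2\mu/t .\end{gathered}\tag{5.2}$$
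Here $s_i'$ and $w_i$ are Lipschitz. The bound on $g$ is imposed on every shell, with $g$ scaling as an inverse length. Since $\Lambda$ is non-decreasing, $|w_i|\lesssim\Lambda t$.

To describe the tail of string $i$, put $z=y-o_i$ and
$$V_\pm=\tfrac12D\log(|z|\mp x)=\frac{\hat z\mp n}{2(|z|\mp x)} .$$
Each $V_\pm$ is singular on one half of the line and satisfies $DV_\pm=0$ elsewhere. Moreover $V_++V_-=\zeta^{-1}m$. Let $\phi(|z|)$ be a cut-off equal to 1 for $|z|\le1$ and to 0 for $|z|\ge2$. Define
$$f_i=\phi\,\zeta^{-1}m\,s(x)+(1-\phi)\big[V_+s(|z|)+V_-s(-|z|)\big],\qquad f=\sum_i\big(f_i-\chi_i\zeta^{-1}\lambda\tau\big).$$

Near the line we have $|z|-|x|=O(|\zeta|^2)$ wherever $\phi\ne1$. So $f_i-\zeta^{-1}\lambda\tau$ is Lipschitz there, and $Df_i=n\lambda'\zeta^{-1}\tau+O(C_1\mu/t)$. Away from the line, $Df_i=O(C_1\mu/t)$. Consequently, for small $\varepsilon$,
$$|f|+|\partial f|\lesssim\mu,\qquad Df=-\sum_i(D\chi_i)\zeta^{-1}\lambda\tau+O(C_1\mu/t).\tag{5.3}$$

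Next write $g=g_{\rm in}+g_{\rm out}$, where $g_{\rm in}$ is the restriction of $g$ to the thin tubes $|\zeta|\le\theta\langle x\rangle$. Let $D^{-1}$ be convolution with $-y/4\pi|y|^3$. We claim that on each shell
$$\|D^{-1}g_{\rm out}\|+\|\partial D^{-1}g_{\rm out}\|\lesssim C_2\mu/t .$$
Neighbouring shells are handled by the Young and Calderón–Zygmund inequalities. A distant shell of radius $R'$ contributes $O\big(C_2R'\Lambda(R')/t(R')\max(R,R')^2\big)$ pointwise. These contributions sum geometrically because $\Lambda/t$ varies slowly, which proves the claim.

The function $D^{-1}g_{\rm out}$ is harmonic in the thin tubes. Its $C^1$ norm on $|\zeta|\le\theta\langle x\rangle/2$ is therefore at most $C'\mu/t$. Put
$$b=f+D^{-1}g_{\rm out},\qquad\beta_i(x)=b|_{\ell_i}.$$
Then $|\beta_i|+\langle x\rangle|\beta_i'|\lesssim\mu$ for small $\varepsilon$.

We need $\beta_i$ more precisely for large $|x|$. Let $s^\pm(x)=\frac12(s(x)\pm s(-x))$. The string's own contribution to $\beta_i$ is $-n_is_i^-/x$. With $c=c_{ij}$, string $j$ contributes
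$$\frac{(n_i-cn_j)s_j^++(cn_i-n_j)s_j^-}{x(1-c^2)}+O(\mu/|x|),$$
where the error comes from the offsets $o_i,o_j$. Comparison with (4.1) gives
$$-n_iP_i\beta_i=\frac1x\big(Bs^++\tilde Bs^-\big)_i+O\Big(\frac\mu{|x|}+\frac{C'\mu}t\Big),\qquad\tilde B=-1-{\sf n}^{-1}B\,{\sf n},\tag{5.4}$$
where ${\sf n}={\rm diag}(n_i)$. By $(*)$, both $B$ and $\tilde B$ are symmetric with all eigenvalues at most $\kappa$.

## 6. The linearized equation near a string

We now invert $D_0$ approximately, modulo the size and position modes. Work in local units over a dyadic interval $J$ of one line, or over its central interval. Freeze $\lambda,w,\Lambda,t$ at their values at a fixed point of $J$.

**Lemma.** *Let $\gamma\in L^4$ be supported in the thin tube over $J$. There are complex functions $\delta\lambda,\delta w,c_1,c_2$ of $x$, and a function $h$ supported in the tube, all linear in $\gamma$ and supported over a fixed small enlargement of $J$, such that*
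$$D_0h+\chi\big[(n\,\delta\lambda'+c_1)\Psi_1+(n\,\delta w'+c_2)\Psi_2\big]=\gamma+e,\tag{6.1}$$
*where*
$$\|e\|\le\big(CK^{-1}+CK\theta^{1/2}+o(1)\big)\|\gamma\| .$$
*Moreover, for $\delta=(\delta\lambda,\delta w)$,*
$$\begin{gathered}\sup|\delta|\lesssim K^{-1/2}\|\gamma\|,\qquad\|\delta'\|_{L^2}+\mu^{1/4}\|\delta'\|_{L^4}+\mu^{1/2}\sup|\delta'|\lesssim\|\gamma\|,\\ [h]\le C'\sqrt t\,\|\gamma\|,\qquad\sqrt t\,(|c_1|+|c_1'|)+|c_2|\le C'\|\gamma\| .\end{gathered}\tag{6.2}$$

*Proof.* Let $\gamma_{\rm lo}$ be the mollification of $\gamma$ in $x$ at scale $1/K$, and let $\gamma_{\rm hi}=\gamma-\gamma_{\rm lo}$. We treat these separately and add the results.

*High frequencies.* The operator $D_0$ is self-adjoint on $H^1(\mathbb R^3)$, and $n\partial_x$ anticommutes with $\mathcal D$. Hence
$$\|D_0\psi\|_{L^2}^2=\|\partial_x\psi\|_{L^2}^2+\|\mathcal D\psi\|_{L^2}^2 .$$
At frequency $\xi$ in $x$, the inverse of $D_0$ therefore has norm at most $1/|\xi|$. The multiplier that defines $\gamma_{\rm hi}$ is $O(\min(1,|\xi|/K))$. So there is a unique $\psi\in H^1$ with $D_0\psi=\gamma_{\rm hi}$, and
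$$K\|\psi\|_{L^2}+\|\partial_x\psi\|_{L^2}+\|\mathcal D\psi\|_{L^2}\lesssim\|\gamma\| .\tag{6.3}$$

Let $\tilde\chi$ be the product of $\chi$ with a cut-off in $x$, equal to 1 on the support of $\gamma_{\rm hi}$. Then $\tilde\psi=\tilde\chi\psi$ also satisfies (6.3). For each $x$ decompose
$$\tilde\psi=a_0\Psi_0+a_1\Psi_1+a_2\Psi_2+k,$$
with $k$ orthogonal to the zero modes for the measure $W^2d^2\zeta$. Then $\|k\|_S\lesssim\|\mathcal D\tilde\psi\|_{L^2(\mathbb C)}$.

The modes $\Psi_0,\lambda\Psi_1,\lambda\Psi_2$ have a uniformly non-degenerate Gram matrix, and $\mu W\lesssim1$. Therefore $|a_1|+|a_2|\lesssim\|\tilde\psi\|_{L^2(\mathbb C)}$, and similarly for the $x$-derivatives. On an annulus outside the support of $\chi$ the decomposition sums to zero, so (3.2) gives
$$|a_0|\lesssim\|\tilde\psi\|_{L^2(\mathbb C)}+\sqrt t\,\|\mathcal D\tilde\psi\|_{L^2(\mathbb C)} .$$

Let $\delta\lambda,\delta w$ be the mollifications of $a_1,a_2$ at scale $\mu$. Their bounds in (6.2) follow from (6.3), Young's inequality, and $\sup|\delta|^2\le2\|\delta\|_{L^2}\|\delta'\|_{L^2}$. Put
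$$h=\tilde\psi-\chi(\delta\lambda\,\Psi_1+\delta w\,\Psi_2).$$
Since $\|\chi\Psi_j\|_{L^2(\mathbb C)}\lesssim\sqrt t$, both $h$ and $\partial_xh$ are $O(\sqrt t\|\gamma\|)$ in $L^2$. We also have
$$h=k+a_0\Psi_0+(a_1-\delta\lambda)\Psi_1+(a_2-\delta w)\Psi_2+(1-\chi)(\delta\lambda\,\Psi_1+\delta w\,\Psi_2).$$
The two differences are $O(\mu\|\gamma\|)$ in $L^2(dx)$, while $\|\Psi_{1,2}\|_S\lesssim1/\mu$. So $\|h\|_S$ is $O(\sqrt t\|\gamma\|)$ in $L^2(dx)$ as well.

Equation (6.1) holds for $\gamma_{\rm hi}$ with $c_1=c_2=0$ and
$$e=(D\tilde\chi)\psi-(D\chi)(\delta\lambda\,\Psi_1+\delta w\,\Psi_2).$$
We have $\|\partial\psi\|_{L^2}=\|D\psi\|_{L^2}\lesssim\|\gamma\|+\mu^{-1}\|\psi\|_{L^2}$. With (5.1) and (6.3) this gives $\|e\|\le(C/K+o(1))\|\gamma\|$.

*Low frequencies.* Fix $x$ and abbreviate $\nu=\|\gamma_{\rm lo}(x,\cdot)\|_{L^2(\mathbb C)}$. By section 3 there are a unique $c_2$, and a unique $k$ orthogonal to the zero modes, with
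$$\mathcal Dk=\gamma_{\rm lo}-c_2\Psi_2,\qquad|c_2|+\|k\|_S\lesssim\nu .$$

We estimate the flat derivative $\partial_{\bar\zeta}k$ in $L^{4/3}(\mathbb C)$. The small support of $\gamma_{\rm lo}$ gives $\|\gamma_{\rm lo}\|_{4/3}\lesssim\theta^{1/2}\nu$. Also $\|W\|_{4/3}\lesssim\mu^{1/2}$, and the Sobolev inequality on the sphere gives
$$\|Wk\|_{4/3}\le\|W^{3/4}\|_{8/5}\|W^{1/4}k\|_8\lesssim\mu^{1/2}\nu .$$
The Cauchy transform maps $L^{4/3}$ to $L^4$, and an entire function with square-integrable gradient is constant. Hence there is a constant $k_\infty$ with
$$\|k-k_\infty\|_{L^4(\mathbb C)}\lesssim(\theta^{1/2}+\mu^{1/2})\nu .$$
By (3.2), $|k_\infty|\lesssim\sqrt t\,\nu$.

Put $h=\chi(k-G[k_\infty])$ and $c_1=k_\infty^\perp/t$. By (3.4),
$$\|k-G[k_\infty]\|_{L^4(|\zeta|\le C)}\lesssim(\theta^{1/2}+t^{-1/2})\nu .$$
Equation (6.1) holds for $\gamma_{\rm lo}$ with $\delta=0$ and
$$e=\chi n\partial_x(k-G[k_\infty])+(D\chi)(k-G[k_\infty])+O\big(t^{-1/2}\nu W\log(2\varrho/\Lambda)\big).$$

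The linear maps applied to $\gamma_{\rm lo}(x,\cdot)$ do not depend on $x$. Furthermore, $\|\partial_x\gamma_{\rm lo}\|_{L^2}\lesssim K\|\gamma\|$, and $\gamma_{\rm lo}$ and $\partial_x\gamma_{\rm lo}$ have $L^2(\mathbb C)$ norm at most $C'\|\gamma\|$ for every $x$. Thus
$$\|e\|_{L^2}\lesssim K(\theta^{1/2}+t^{-1/2})\|\gamma\|,\qquad\|e\|_{L^4}\le C'\mu^{-1/2}\|\gamma\| .$$
The bounds on $c_1,c_2$ follow in the same way. So does the $L^2$ part of the bound on $[h]$, since $\|G[k_\infty]\|_S\lesssim|k_\infty|$ on the support of $\chi$.

*The $L^4$ bounds.* In both cases (5.1) bounds $\|h\|$ and $\|Wh\|$ by the $L^2$ quantities already estimated, because $|\partial W|\lesssim W/\mu$. Equation (6.1) then gives $\|Dh\|\le C'\sqrt t\|\gamma\|$. The Calderón–Zygmund inequality gives the same bound for $\|\partial h\|$. ∎

## 7. Solution of the BPS equation

Take $(s,w,g)\in\mathcal K$. Cut $g_{\rm in}$ into its dyadic pieces, apply the lemma to each, and sum the results, which have bounded overlap. This gives functions $\delta\lambda,\delta w,c_1,c_2$ on each line, and a function $h_1$ on $\mathbb R^3$. Define
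$$v=\iota_i\Big(\chi_i\,\frac{\lambda+\delta\lambda}{\zeta-w-\delta w}\Big)$$
in tube $i$, and $v=p$ outside the tubes. Set
$$h_0=b+\sum_i\chi_i\big(G[\beta_i]-\beta_i\big),\qquad h=h_0+h_1,\qquad u=\exp_vh .$$
In this section $G$ and $\Psi_j$ are formed with the values of $\lambda,w,\Lambda,t$ at $x$.

Sections 5 and 6 give
$$[h]\le C'\mu,\qquad\sup|h|\le C'\mu^{1/2},\qquad\|Wh_0\|\lesssim\mu,\qquad\|\partial_xv\|\le C'\mu .\tag{7.1}$$
They also give
$$a\equiv\sup|\delta|/\mu\lesssim C_2K^{-1/2}/t .$$
We now evaluate the terms of (2.3). All errors are measured in the norm $\|\cdot\|$.

**The term $F(v)$.** By (3.1),
$$F(v)=\sum_i\Big\{\chi n\big[(\lambda+\delta\lambda)'\Psi_1+(w+\delta w)'\Psi_2\big]+(D\chi)\zeta^{-1}\lambda\tau\Big\}+O(a\mu)+o(\mu/t).$$
The $O(a\mu)$ error comes from $\delta\lambda$ on the support of $D\chi$, where the remaining errors are at most $C'\mu^2t$. The shift of the parameters in $\Psi_{1,2}$ contributes $aW(|\lambda'|+|w'|+|\delta'|)$, which is $o(\mu/t)$.

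**The term $D_vh_0$.** Write $h_0=(b-\chi\beta)+\chi G[\beta]$ in each tube. By (5.3) and (3.4),
$$D_vh_0=g_{\rm out}+\sum_i\Big\{t^{-1}\chi\beta^\perp\Psi_1-(D\chi)\zeta^{-1}\lambda\tau\Big\}+O(C_1\mu/t)+O(a\mu).$$
The errors are as follows.

- The errors in (5.3) and (3.4) are $O(C_1\mu/t)$.
- The terms $(D\chi)(G[\beta]-\beta)$ and $\chi\partial_x(G[\beta]-\beta)$ are pointwise $O\big(\mu^2/\varrho+\mu(1+|\log\varrho|)/t\big)$, and hence $O(\mu/t)$ in norm.
- The connection acting on $b-\chi\beta$ contributes at most $C'\mu^2t$. Indeed, $|b-\beta|\lesssim\mu|\zeta|$ in the inner half of the thin tube, and $W\le C'\mu$ outside it.
- The shift of the connection by $\delta$ contributes $a\|Wh_0\|\lesssim a\mu$.
- The $x$-component of the connection contributes $\sup|h|\,\|\partial_xv\|\le C'\mu^{3/2}$.

**The term $D_vh_1$.** Over each dyadic piece the actual parameters differ from the frozen ones by $O(\mu t^{-3/4})$. By (6.2), unfreezing them in (6.1) costs at most $C't^{-1/4}\mu/t$. The $x$-component of the connection, and the effect of the cut-off in $v$, cost at most $C'\mu^{3/2}$. Hence
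$$D_vh_1=g_{\rm in}-\sum_i\chi\big[(n\,\delta\lambda'+c_1)\Psi_1+(n\,\delta w'+c_2)\Psi_2\big]+O\big(C_2(K^{-1}+K\theta^{1/2})\mu/t\big)+o(\mu/t).$$

**The non-linear remainder.** By (7.1) it is at most $C'\mu^{3/2}$.

Adding these terms, we obtain
$$\mathcal F(v,h)=g+\sum_i\chi_i\Big[\big(n\lambda'+t^{-1}\beta^\perp-c_1\big)\Psi_1+(nw'-c_2)\Psi_2\Big]+\mathcal R,\tag{7.2}$$
where the remainder $\mathcal R$, defined by this equation, satisfies
$$\|\mathcal R\|\le\big[CC_1+CC_2(K^{-1/2}+K\theta^{1/2})+o(1)\big]\,\mu/t .\tag{7.3}$$
It therefore suffices to solve
$$g=-\mathcal R,\qquad w'=-nc_2,\qquad s'=Q\equiv-t^{-1}nP\beta+nm^{-1}c_1\tau .\tag{7.4}$$

We return to the original units along the lines. Put
$$\Phi=Q-(t'/t)(Bs^++\tilde Bs^-).$$
For large $|x|$ we have $t'=x^{-1}(1+O(t^{-1}+x^{-2}))$. So (5.4) and (6.2) give, for all $x$,
$$|\Phi|\le C'\mu\big(t^{-3/2}+t^{-1}\langle x\rangle^{-1}\big).\tag{7.5}$$

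Define a map $(s,w,g)\mapsto(\hat s,\hat w,\hat g)$ by
$$\begin{gathered}\hat g=-\mathcal R,\qquad\hat w'=-nc_2,\quad\hat w(0)=0,\\ \hat s'=(t'/t)(B\hat s^++\tilde B\hat s^-)+\Phi,\quad\hat s(0)=\varepsilon\sigma .\end{gathered}$$
Its fixed points solve (7.4).

Since $t'$ is odd, the equation for $\hat s$ separates into even and odd parts, and $\Lambda\sigma$ solves its homogeneous version. With $B_+=B$ and $B_-=\tilde B$, the solution is
$$\Big(\frac{\hat s}\Lambda-\sigma\Big)^\pm(x)=\int_0^x\Big(\frac{t(x)}{t(x')}\Big)^{B_\pm-\kappa}\frac{\Phi^\mp(x')}{\Lambda(x')}\,dx' .\tag{7.6}$$
The matrix in the integrand has norm at most 1. By (7.5),
$$\int|\Phi|/\Lambda\,dx\le C't_0^{-1/2}.$$
So $\hat s$ obeys the first bound in (5.2) for small $\varepsilon$.

The differential equation, with the bounds on $\beta$ and $c_1$, then gives
$$|\hat s'|+\langle x\rangle|\hat s''|\le(C+o(1))\mu/t ,$$
with $C$ independent of $C_1$. This fixes $C_1$. Next, $|\hat w'|\le C'\mu/t\le\mu t^{-3/4}$. Finally, choosing $C_2$, $K$, $\theta$ and $\varepsilon$ in turn makes the bracket in (7.3) smaller than $C_2$. Thus $\mathcal K$ is mapped to itself.

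Give $\mathcal K$ the topology of locally uniform convergence for $s,w$ and weak $L^4_{\rm loc}$ convergence for $g$. It is then compact and metrizable. To see that our map is continuous, take a convergent sequence in $\mathcal K$.

- The auxiliary functions in section 6 are bounded, and are the unique solutions of linear problems whose coefficients converge. They therefore converge weakly.
- The same holds for $D^{-1}g_{\rm out}$, since the tails of the convolution are uniformly small.
- By compact embedding, $v,h,\beta,c_1,c_2$ converge locally uniformly, while $\partial v$ and $\partial h$ converge weakly in $L^4_{\rm loc}$.
- Since $\mathcal F$ is linear in derivatives, $\mathcal R$ converges weakly. The functions $\hat s,\hat w$ converge locally uniformly.

The Schauder–Tychonoff theorem now gives a fixed point. The corresponding $u$ lies in $W^{1,4}_{\rm loc}$ and solves (2.2). It is Hölder continuous, and hence smooth by elliptic regularity.

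It remains to check the three properties. Dominated convergence in (7.6) shows that $s_i/\Lambda$ has limits as $x\to\pm\infty$, and these are non-zero by (5.2). After magnification by $1/\Lambda$, the bounds (6.2) and (7.1) show that $v$ tends to the corresponding lump and $h$ tends to zero, both in $W^{1,4}_{\rm loc}$. Elliptic regularity makes the convergence smooth. This is property 1.

By (7.1), $|\partial u|-|\partial v|$ tends to zero in $L^2$ on the rescaled shells. The energy of $v$ concentrates on the lines with density ${\rm Area}(S_i)$. This gives property 2. Property 3 follows from ${\rm dist}(u,p)\lesssim|h|+\sum\chi_i\mu/\varrho$. Theorem 1 is proved.

## 8. Intersecting lump-membranes

Consider the Hopf map
$$\Pi:\mathbb R^4\to\mathbb R^3,\qquad\Pi(q)=\tfrac12\bar qe_1q,\qquad d\Pi(\delta q)={\rm Im}(\bar qe_1\delta q).$$
At $q\ne0$ put $\omega=-e_1q/|q|$. The vectors $\omega e_a$ form an orthonormal basis, and
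$$d\Pi(\omega)=0,\qquad d\Pi(\omega e_j)=|q|e_j .\tag{8.1}$$
The operator in (2.1) can be evaluated in any orthonormal basis. So for $\tilde u=u\circ\Pi$ we find
$$\sum_ae_a\partial_a\tilde u=|q|\,\omega\,F(u)\circ\Pi .\tag{8.2}$$
The map $\Pi$ is polynomial. Every smooth solution of (2.2) therefore lifts to a solution of (2.1) that is smooth on all of $\mathbb R^4$. The lift of a single straight string through the origin is the two-membrane solution of [2].

Now let $u$ be given by Theorem 1. The preimage of the line $\mathbb Rn_i$ is the union of the two planes
$$\Gamma_i^\pm=\{q:e_1q=\pm qn_i\}.$$
These are the eigenspaces of the symmetric involution $q\mapsto-e_1qn_i$, so they are totally orthogonal. Any two of the $2N$ planes meet only at the origin.

The map $\Pi$ stretches horizontal lengths by $|q|$. Property 1 therefore says that far out along each plane $\tilde u$ is a lump-membrane of unit charge. Its thickness is of order $(\log|q|)^\kappa/|q|$, and its distance from the plane tends to zero. All $2N$ membranes thus approach planes through a single point.

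By (8.1), $|\partial\tilde u|^2=|q|^2|\partial u|^2\circ\Pi$, and the volume form of $\mathbb R^4$ pushes forward to $\pi\,d^3y/|y|$. Property 2 and the invariance of $\tilde u$ along the Hopf fibres show that the rescaled energy density converges to the planes $\Gamma_i^\pm$, with tensions ${\rm Area}(S_i)$. In particular,
$$\frac12\int_{|q|\le R}|\partial\tilde u|^2=\pi R^2\sum_i2\,{\rm Area}(S_i)+o(R^2).\tag{8.3}$$
In the six-centre model there are six membranes of tension $4\pi$, two for each of the three complex structures.

We call a solution on $\mathbb R^4$ *localized* if its image is relatively compact and, for some $p\in M$,
$$\int_{|q|\le R}{\rm dist}(u,p)^2=O(R^2\log R).\tag{8.4}$$
This is the behaviour of a flat lump-membrane. By property 3, the integral for $\tilde u$ grows at most like a power of $\log R$. So $\tilde u$ is localized.

## 9. Supersymmetry

For a static field, the supersymmetry condition of [2] splits according to the chirality of the spinor in the four space directions. Each half has four real components, which form a quaternion. The preserved supersymmetries are the constant pairs $(\eta,\eta')\in\mathbb H^2$ with
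$$\sum_ae_a\,\eta\,\partial_au=0,\qquad\sum_a\bar e_a\,\eta'\,\partial_au=0 .\tag{9.1}$$
The choice $\eta=1$ is equation (2.1). For a lift $\tilde u$, we use (8.1) to write these conditions as
$$\sum_je_j\,\eta\,\partial_ju=0,\qquad\sum_je_j\,(\bar qe_1\eta')\,\partial_ju=0\qquad\text{at }y=\Pi(q).\tag{9.2}$$

Consider first a straight lump along $n$. Let $\partial_2,\partial_3$ be the derivatives along $m$ and $nm$, so that $\partial_2u=n\partial_3u\ne0$. Then
$$\sum_je_j\eta\,\partial_ju=m(\eta n-n\eta)\partial_3u ,$$
which vanishes only if $\eta$ commutes with $n$.

By property 1, the conditions (9.2) pass to the limiting lumps at both ends of every string. Hence $\eta$ commutes with both $n_1$ and $n_2$, and must be real.

Likewise, $\bar qe_1\eta'$ commutes with $n_1$ for all $q\in\Gamma_1^+$ and all $q\in\Gamma_1^-$. These planes span $\mathbb H$, so by linearity the same holds for every $q$. This is impossible unless $\eta'=0$. Thus $\tilde u$ preserves exactly one of the eight supersymmetries. The same argument shows that the string solution $u$ preserves exactly two, namely those with $\eta$ and $\eta'$ both real.

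We now show that non-collinear centres are necessary. The argument is a non-compact version of one due to Haydys [9].

Suppose that the centres lie on the $X^1$ axis. Let $\Omega=\Omega_2+i\Omega_3$ be the holomorphic 2-form for $e_1$, where $\Omega_j(\cdot,\cdot)=\langle e_j\,\cdot,\cdot\rangle$. Rotation about the axis lifts to a Killing field $Y$ with $\mathcal L_Y\Omega=i\Omega$. Then $\alpha=-i\,\Omega(Y,\cdot)$ is a $(1,0)$-form with $d\alpha=\Omega$.

We can arrange that $\alpha$ vanishes at the point $p$ of (8.4). If $p$ lies over the axis, we add a multiple of $\partial/\partial\varphi$ to $Y$. Otherwise we subtract from $\alpha$ the differential of a global holomorphic function. Such a function exists because $(M,e_1)$ is the minimal resolution of an affine surface $z_1z_2=z_3^k$, with exceptional curves over the axis [16].

For a localized solution of (2.1) put
$$\xi_1=\partial_0u+e_1\partial_1u,\qquad\xi_2=\partial_2u-e_1\partial_3u .$$
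The equation says that $\xi_1=-e_2\xi_2$. Therefore
$$(\partial_0+i\partial_1)\,\alpha(\xi_2)-(\partial_2-i\partial_3)\,\alpha(\xi_1)=\Omega(\xi_1,\xi_2)=|\xi_2|^2 .$$
Multiply by the square of a cut-off $\phi$, integrate by parts, and use $|\alpha(u)|\lesssim{\rm dist}(u,p)$. The Cauchy–Schwarz inequality gives
$$\int\phi^2|\xi_2|^2\lesssim\int|\partial\phi|^2\,{\rm dist}(u,p)^2 .$$

Let $\phi$ fall linearly from 1 to 0 as $\log\log|q|$ increases from $T$ to $2T$. By (8.4) the right-hand side is $O(1/T)$. Hence $\xi_1=\xi_2=0$, so $u$ is holomorphic and (9.1) holds for every $\eta\in\mathbb R+\mathbb Re_1$.

Combining this with sections 4 and 8, we have proved the following.

**Theorem 2.** *A multi-centre sigma model has a smooth localized solution of (2.1) preserving exactly 1/8 supersymmetry if and only if its centres are not collinear. If they are not collinear, there is such a solution with four lump-membranes of unit charge. In the six-centre model there is one with six, asymptotic to the planes $e_1q=\pm qe_j$ $(j=1,2,3)$, whose energy in a ball of radius $R$ is $24\pi^2R^2+o(R^2)$. For centres at the vertices of a regular $2N$-gon there is one with $2N$ membranes.*

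## 10. Discussion

We have shown that the 1/8 supersymmetric equation of [2] and the 1/4 supersymmetric equation of [1] both have non-singular solutions describing interacting lumps in a 4-dimensional target space. These lumps cannot be superposed at constant size. The tail of each string displaces the others off their spheres, and in our solutions they respond by growing like $(\log r)^\kappa$. The exponent depends only on the tangent planes of the spheres at the vacuum $p$.

As explained in [2], a time-dependent rotation of $\varphi$ turns a static solution into a stationary solution of the massive model. Applied to our solutions, this gives intersecting Q-lump-membranes that keep the remaining supersymmetry for one time orientation.

Three questions are left open. Our lines are disjoint, so we have not constructed strings that cross at a point. Such a solution would describe the neighbourhood of each axis in the fully symmetric coordinate-plane configuration of [2], about which our theorems say nothing. We also do not know whether $(*)$ can be dropped for $N\ge3$. Finally, we have solved the sigma-model equation, and it remains to be seen whether these solutions deform to exact Cayley-calibrated M5-branes.
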